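\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{s\ell}
\newcommand{\Mod}[1]{#1\text{-}Mod}
\newcommand{\Modr}[1]{(#1\text{-}Mod)_r}
\newcommand{\Modo}[1]{(#1\text{-}Mod)_0}
\newcommand{\cog}{cog\`ebro\"ide}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
\textbf{\large Tannaka Duality over Sup-Lattices for Open Localic Groupoids}

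\vspace{2ex}

Claude. Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

This paper establishes a Tannaka duality over the category $\SL$ of sup-lattices that covers every open localic groupoid. Such a groupoid is recovered from its representations on dualizable modules. The tensor categories that arise are exactly the bounded, Cauchy complete, cartesian $\SL$-categories in which every object has a dual (theorems \ref{neutralized} and \ref{intrinsic}).

The recognition theorem of Szyld \cite{Sz} applies to distributive categories of relations, whose objects are all discrete, and so it reaches only the groupoids that come from topoi. We first extend it to an arbitrary bounded $\SL$-category with an open and faithful functor, which settles the conjecture of \cite{Sz}, \cite{DS}. We then determine the \cog s obtained in this way. Finally, we show that every bounded rigid tensor $\SL$-category has a fiber functor.

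\section*{Introduction}

{\bf On Tannaka theory over $\SL$.}
Let $B$ be an algebra in $\SL$, and $F$ a functor from an $\SL$-category $\A$ to the category $\Modr{B}$ of dualizable $B$-modules. Deligne's construction \cite{De} gives a \cog\ $L=End^\vee(F)$ and a lifting $\widetilde F$ of $F$ to the category $Cmd_r(L)$ of dualizable $L$-comodules. Three problems arise. \emph{Recognition} asks when the lifting is an equivalence. \emph{Reconstruction} asks which \cog s are recovered from their comodules. \emph{Existence} asks which categories have a suitable functor $F$. Over a field, the answers for tensor categories are \cite[1.12]{De} and, in characteristic zero, \cite[7.1]{De}. For a general base, Sch\"appi \cite{Sch} gives categorical criteria for the first two.

Over $\SL$, Szyld works with the subcategory $\Modo{B}=Rel(shB)$ of discrete modules over a locale. From the theorems of Joyal--Tierney \cite{JT} and Carboni--Walters \cite{CW} he deduces the following result \cite[\S 8]{Sz}, see also \cite{DS}.

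\begin{center}
\emph{recognition theorem of \cite{Sz}}: for a bounded distributive category of relations (DCR), the lifting of the fiber functor to discrete comodules is an equivalence if and only if the category is complete.
\end{center}

\vspace{1ex}

{\bf Recognition.}
It is conjectured in \cite[\S 8]{Sz} that the lifting is an equivalence whenever $\A$ is a bounded $\SL$-category and $F$ is open and faithful. The necessary assumption that $\A$ be complete is added in \cite{DS}. We prove:

\begin{center}
\emph{recognition theorem, theorem \ref{recognition}}: if $\A$ is bounded and $F$ is open and faithful, then $\widetilde F$ exhibits $Cmd_r(L)$ as the Cauchy completion of $\A$.
\end{center}

No tensor product is needed, $B$ may be noncommutative, and it is enough that $F$ be \emph{split} (definition \ref{split}). The statements for discrete modules, including the theorem of \cite{Sz}, follow in corollaries \ref{conj} and \ref{involutive}.

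\vspace{1ex}

{\bf Reconstruction.}
Discrete representations recover only the \'etale complete groupoids of Moerdijk \cite{Mo}; for instance, they do not distinguish $\mathbb R$ from the trivial group. Open localic groupoids beyond these have been studied by means of quantales \cite{PR} and of classifying properties \cite{MW}. The closest result to ours that we know is Chen's representation of open Polish groupoids as isomorphism groupoids of families of metric structures \cite{Ch}, which rests on a metrization theorem. Dualizable modules need no metrics and no countability or separation assumptions:

\begin{center}
\emph{reconstruction theorem, theorem \ref{neutralized}}: every open localic groupoid $G$ is recovered from $Rep(G)=Cmd_r(\OO(G))$ and its forgetful functor.
\end{center}

In particular, every localic group in the topos of sets is recovered from its actions on completely distributive lattices. Openness cannot be omitted, even for a groupoid with four objects (\ref{counter}).

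\vspace{1ex}

{\bf Existence.}
The end of \cite[\S 8]{Sz} asks for conditions that guarantee a fiber functor. We answer this for rigid tensor categories in theorem \ref{existence}. A split fiber functor always exists, with no analogue of Deligne's condition on dimensions. An open and faithful one over a locale exists if and only if the category is cartesian. A DCR is a cartesian $\SL$-category with discrete objects, and discrete objects are self-dual. Asking only for duals, we obtain:

\begin{center}
\emph{duality theorem, theorems \ref{intrinsic} and \ref{stacks}}: a tensor $\SL$-category is of the form $Rep(G)$, with $G$ an open localic groupoid, if and only if it is bounded, Cauchy complete, cartesian and rigid. It determines $G$ up to Morita equivalence.
\end{center}

We do not characterize all the functors whose lifting is an equivalence, nor the non-open groupoids that can be reconstructed.

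\vspace{1ex}

The contents of the sections, and the earlier ideas used in them, are as follows.

\begin{itemize}
\item Section \ref{sec:back} fixes the terminology. Section \ref{sec:rec} proves the recognition theorem. Deducing comonadicity from a retraction of the unit is a known technique of descent theory, see \cite{Me}.

\item Section \ref{sec:recon} proves that split functors correspond exactly to coseparable \cog s. Over rings, the coseparability of comatrix corings is studied in \cite{BG}, and coseparable corings are treated as rings without unit in \cite{BKW}. The step particular to $\SL$ is proposition \ref{generator}, which builds a dualizable generator from the residuals of the multiplication. The use of right multiplication by open parts goes back to Moerdijk \cite{Mo}, see also \cite{Ch}.

\item Section \ref{sec:cart} collects elementary facts on cartesian categories, in the manner of \cite{CW}. Section \ref{sec:fiber} constructs fiber functors. We adjoin a splitting of a generator, as in \cite[\S 7]{De}, indexed by the natural numbers, as in the spatial cover of \cite[VII.3]{JT}. The relations are imposed by a pairing, as in the universal construction of \cite{BHMV}.

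\item Section \ref{sec:main} combines these results for localic groupoids.
\end{itemize}

\section{Background, terminology and notation}\label{sec:back}

As in \cite{JT} and \cite{Sz}, we argue in the internal language of a base topos, with large categories indexed over it, and use neither choice nor excluded middle. The reader may take the base to be the topos of sets, as we do in examples \ref{reals} and \ref{counter}. From section \ref{sec:fiber} on, the base has a natural numbers object. A \emph{linear} map is one that preserves suprema.

\begin{para}\label{modules} {\bf Modules and locales.}
An \emph{algebra} is a monoid $B$ in $\SL$, and modules are left modules. Put $M^\wedge=Hom_B(M,B)$. The following conditions on $M$ are equivalent: it has a dual; it has a \emph{dual basis}, that is, families $x_i\in M$, $\phi_i\in M^\wedge$ with $x=\bigvee_i\phi_i(x)x_i$ for all $x$; it is a retract of a free module; it is projective with respect to surjections. In that case $Hom_B(M,N)=M^\wedge\otimes_BN$. These modules form $\Modr{B}$. For $B=\Omega$ they are the constructively completely distributive lattices \cite{RW}.

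A \emph{locale} is a commutative algebra in which $z\le 1$ and $z\le z^2$ for all $z$ \cite[III.1]{JT}. It suffices to check this on elements that generate it under suprema. A space $X$ is the formal dual of a locale $\OO(X)$. A locale morphism $C\to D$ defines an \emph{open} map of spaces if it has a $C$-linear left adjoint, and an \emph{open surjection} if it is also injective. Open maps are stable under pull-back, and their left adjoints satisfy the Beck--Chevalley condition \cite[V.4]{JT}. A localic groupoid is \emph{open} if its source map, equivalently its target map, is open.
\end{para}

\begin{para}\label{cauchy} {\bf Bounded categories.}
All functors between $\SL$-categories are assumed linear on arrows. Coproducts in an $\SL$-category are also products, and every functor preserves them. A category is \emph{Cauchy complete} if it has small coproducts and all its idempotents split. The \emph{Cauchy completion} $\A^c$ is the category of idempotent matrices of arrows of $\A$. A functor from $\A$ to a Cauchy complete category extends to $\A^c$, uniquely up to isomorphism.

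$\A$ is \emph{bounded} if it has a small full subcategory $\G$ such that every object $Y$ admits a \emph{presentation}
\begin{equation}\label{pres}
1_Y=\bigvee\nolimits_i p_iq_i,\qquad p_i:X_i\to Y,\quad q_i:Y\to X_i,\quad X_i\in\G .
\end{equation}
This says that $Y$ is a retract of $\bigoplus_iX_i$ in $\A^c$. Hence $\A^c\simeq\G^c$, and this is the category of retracts of coproducts of representables in the category $\M$ of functors $\G^{op}\to\SL$. For these standard facts see \cite[\S 1]{Pi}, \cite[5.5]{Ke}.
\end{para}

\begin{para}\label{context} {\bf The tannakian context} (cf. \cite[appendix C]{Sz}).
Let $\A$ be bounded, and consider $F:\A\to\Modr{B}$, $F':\A\to\Modr{C}$. The $B$-$C$-bimodule
$$Nat^\vee(F,F')=\int^{X}FX\otimes F'X^\wedge$$
is generated by bilinear symbols $[x,\phi]$, with $x\in FX$, $\phi\in F'X^\wedge$, subject to $[Ff(x),\phi]=[x,\phi\circ F'f]$. It may be computed over $\G$, $\A$ or $\A^c$: a cone defined on $\G$ extends uniquely by $[x,\phi]=\bigvee_i[Fq_i(x),\phi\circ F'p_i]$.

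A \emph{\cog} over $B$ is a coalgebra $(L,c,e)$ in $B$-bimodules. Its comodules $\rho:M\to L\otimes_BM$ form an $\SL$-category $Cmd(L)$. Those with $M\in\Modr{B}$ form a Cauchy complete category $Cmd_r(L)$, with forgetful functor $U$. The bimodule $L=End^\vee(F)=Nat^\vee(F,F)$ is a \cog, and $F$ has a lifting $\widetilde F:\A\to Cmd_r(L)$. In terms of a dual basis of $FX$,
$$c[x,\phi]=\bigvee\nolimits_i[x,\phi_i]\otimes[x_i,\phi],\qquad e[x,\phi]=\phi(x),\qquad \rho(x)=\bigvee\nolimits_i[x,\phi_i]\otimes x_i .$$
\end{para}

\begin{para}\label{tensor} {\bf The tensor case.}
A \emph{tensor} category is a symmetric monoidal $\SL$-category, with unit $I$ and with $\otimes$ bilinear on arrows. Tensor functors are strong and symmetric. The category is \emph{rigid} if every $X$ has a dual $X^\wedge$, with $\eta:I\to X^\wedge\otimes X$ and $\varepsilon:X\otimes X^\wedge\to I$. If $\A$ is rigid then so is $\A^c$, the dual of an idempotent matrix being its transpose.

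We use the following formal facts (\cite[\S 6]{De}; for a general base, \cite[appendix C]{Sz} and \cite{Sch}). Let $\A$ be rigid, $B,C$ commutative, and $F,F'$ tensor functors. Then $Nat^\vee(F,F')$ is a commutative $B\otimes C$-algebra, with $[x,\phi][y,\psi]=[x\otimes y,\phi\otimes\psi]$ and unit $[1,1]$. For a commutative $B\otimes C$-algebra $D$, the bimodule morphisms $Nat^\vee(F,F')\to D$ are the natural transformations $D\otimes_BF\Rightarrow D\otimes_CF'$. The algebra morphisms are the tensor transformations, which are invertible by rigidity. Consequently $End^\vee(F)$ is a commutative Hopf algebroid and $\widetilde F$ is a tensor functor.

A comodule over a commutative Hopf algebroid $L$ is the same as a $B$-module together with an isomorphism between its two extensions to $L$ satisfying the cocycle condition, and $Cmd_r(L)$ is a rigid tensor category. When $B$ and $L$ are locales, the Hopf algebroid is a localic groupoid $G$, with $B=\OO(G_0)$ and $L=\OO(G)$. We then write $Rep(G)=Cmd_r(L)$.
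\end{para}

\begin{definition}\label{split}
A functor $F:\A\to\mathcal B$ is \emph{split} if there are linear maps $\pi:\mathcal B(FX,FY)\to\A(X,Y)$ such that
$$\pi(Fg\circ u\circ Ff)=g\circ\pi(u)\circ f,\qquad \pi(1_{FX})=1_X .$$
It is \emph{open} (cf. \cite[4.1]{Pi}) if the maps $\A(X,Y)\to\mathcal B(FX,FY)$ have left adjoints $\pi$ satisfying the first equation.
\end{definition}

A split functor satisfies $\pi Ff=f$. Thus $F$ is open and faithful if and only if it has a splitting with $u\le F\pi(u)$ for all $u$. Such a functor preserves infima of arrows and reflects their order.

\section{The equivalence $\A^c\simeq Cmd_r(L)$}\label{sec:rec}

In this section $B$ is any algebra, $\A$ is bounded, $F:\A\to\Modr{B}$ is split, and $L=End^\vee(F)$. With $\G$ and $\M$ as in \ref{cauchy}, there is an adjunction $\widehat F\dashv R$ between $\M$ and $\Mod{B}$:
$$\widehat FM=\int^{X\in\G}FX\otimes MX,\qquad (RN)(X)=Hom_B(FX,N)=FX^\wedge\otimes_BN .$$
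The comonad $\widehat FR$ is $L\otimes_B(-)$, with the structure given by $c$ and $e$. The comparison functor $K:\M\to Cmd(L)$ restricts to $\widetilde F$ on $\A$.

\begin{lemma}\label{piM}
The functor $\widehat F$ is split.
\end{lemma}
\begin{proof}
Since $FY$ has a dual, $(R\widehat FM)(Y)=\int^XHom_B(FY,FX)\otimes MX$, and the unit $j_M$ sends $z\in MY$ to $1_{FY}\otimes z$. By the equations of \ref{split}, the formula $r_M(u\otimes z)=M(\pi u)(z)$ defines a morphism $R\widehat FM\to M$, natural in $M$, with $r_Mj_M=1$. For $u:\widehat FM\to\widehat FN$ put $\pi(u)=r_N\circ Ru\circ j_M$. The required equations follow from the naturality of $r$ and $j$.
\end{proof}

\begin{proposition}\label{beck}
$K:\M\to Cmd(L)$ is an equivalence.
\end{proposition}
\begin{proof}
We check Beck's conditions. If $u$ is inverse to $\widehat Ff$, then $\pi(u)$ is inverse to $f$. Suppose that $f,g:M\to N$ is a pair whose image has a split equalizer. Then there is $u:\widehat FN\to\widehat FM$ with
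$$u\circ\widehat Ff=1,\qquad \widehat Ff\circ u\circ\widehat Fg=\widehat Fg\circ u\circ\widehat Fg .$$
Applying $\pi$, the arrow $v=\pi(u)$ satisfies $vf=1$ and $fvg=gvg$. So $vg$ is idempotent, and its splitting is a split equalizer of $f$ and $g$. Every functor preserves this equalizer.
\end{proof}

\begin{theorem}\label{recognition}
Let $\A$ be a bounded $\SL$-category and $F:\A\to\Modr{B}$ a split functor, for instance an open and faithful one. Then $\widetilde F$ is full and faithful, and extends to an equivalence $\A^c\simeq Cmd_r(L)$. In particular, $\widetilde F$ is an equivalence if and only if $\A$ is Cauchy complete.
\end{theorem}
\begin{proof}
By \ref{beck} it suffices to show that $M\in\M$ lies in $\A^c$ if and only if $\widehat FM$ is projective. One implication holds because $\widehat F$ preserves coproducts and retracts. For the other, take a surjection $p$ onto $M$ from a coproduct of representables. Surjections are the regular epimorphisms in both categories, so $\widehat Fp$ is surjective, and it has a section $u$. Then $\pi(u)$ is a section of $p$.
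\end{proof}

Let now $\Modo{B}$ be any full subcategory of $\Modr{B}$ closed under isomorphisms and small coproducts, and let $Cmd_0(L)$ be the corresponding category of comodules. The next corollary proves the conjecture of \cite{Sz}, \cite{DS}, and identifies the completeness hypothesis it requires.

\begin{corollary}\label{conj}
Let $\A$ be bounded and $F:\A\to\Modo{B}$ open and faithful. The lifting $\A\to Cmd_0(L)$ is full and faithful. It is an equivalence if and only if $\A$ has small coproducts and every idempotent $d$ such that $Fd$ splits in $\Modo{B}$ splits in $\A$.
\end{corollary}
\begin{proof}
The category $Cmd_0(L)$ with its forgetful functor has both properties, so they are necessary. Conversely, if $\A$ has coproducts, then by \ref{recognition} every $M\in Cmd_0(L)$ is the image of an idempotent $\widetilde Fd$. Since $Fd$ splits through $M$, the idempotent $d$ splits through some $Y$, and $M\cong\widetilde FY$.
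\end{proof}

Completeness of a DCR is defined in terms of its involution \cite[\S 2]{Pi}. That definition is the right one whenever an involution is available.

\begin{corollary}\label{involutive}
Let $B$ be a locale, $\A$ a bounded $\SL$-category with an involution $(-)^\circ$, and $F:\A\to\Modo{B}=Rel(shB)$ an open and faithful functor preserving the involution. The lifting $\A\to Cmd_0(L)$ is an equivalence if and only if $\A$ has small coproducts and its symmetric idempotents split.
\end{corollary}
\begin{proof}
Symmetric idempotents split in $Rel(shB)$, so the conditions are necessary by \ref{conj}. For the converse, let $d$ be an idempotent with $Fd=sr$ and $rs=1_M$ in $Rel(shB)$. Put $d'=d\wedge d^\circ$ and $k=r\wedge s^\circ$. We argue with elements in $shB$.

The equation $rs=1$ says that $m=m'$ if and only if $m\,s\,x\,r\,m'$ for some $x$. This gives $kk^\circ=1$. Since $k\le r$ and $k^\circ\le s$, it follows that $ks=1=rk^\circ$. If $x\,r\,m\,s\,y$ and $y\,r\,m'\,s\,x$, then $m=m'$. Hence $Fd'=sr\wedge(sr)^\circ=k^\circ k$.

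By faithfulness, $d'$ is a symmetric idempotent with $dd'd=d$ and $d'dd'=d'$. Write $d'=iq$ with $qi=1$. Then $(di)(qd)=d$ and $(qd)(di)=1$, so $d$ splits and \ref{conj} applies.
\end{proof}

\begin{remark}
The fiber functor of a bounded DCR in \cite[\S 8]{Sz} is a full embedding into some $Rel(\mathcal E)$, followed by $Rel(q^*)$ for an open surjection $q$. It preserves the involution, and it is open and faithful by \cite[lemma 4.3]{Pi}. So the recognition theorem of \cite{Sz} is a case of \ref{involutive}.
\end{remark}

\section{The isomorphism $End^\vee(U)\cong L$}\label{sec:recon}

The algebra $B$ is still arbitrary. In this section tensor products of modules are taken over $B$.

\begin{definition}\label{cosep}
A \cog\ $L$ is \emph{coseparable} if there is a bimodule morphism $m:L\otimes L\to L$ such that
$$mc=1,\qquad (m\otimes1)(1\otimes c)=cm=(1\otimes m)(c\otimes1).$$
It is \emph{open} if $m$ can be chosen with $1\le cm$, that is, left adjoint to $c$.
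\end{definition}

\begin{proposition}\label{Lcosep}
Let $\A$ be bounded. If $F:\A\to\Modr{B}$ is split (resp. open and faithful), then $L=End^\vee(F)$ is coseparable (resp. open).
\end{proposition}
\begin{proof}
We have $FX^\wedge\otimes FY=Hom_B(FX,FY)$. So $L\otimes L$ is presented by symbols $[x,u,\psi]$, with $x\in FX$, $u:FX\to FY$, $\psi\in FY^\wedge$, where arrows $Ff$ may be moved across the commas. In this notation $c[x,\phi]=[x,1,\phi]$. Define $m[x,u,\psi]=[F\pi(u)(x),\psi]$. This respects the relations by \ref{split}, and $mc=1$. Each of the three composites in \ref{cosep} sends $[x,u,\psi]$ to $[x,F\pi(u),\psi]$. If $u\le F\pi(u)$ for all $u$, this also gives $1\le cm$.
\end{proof}

Conversely, fix a coseparable \cog\ $L$ and put $\gamma=em$. Composing the equations of \ref{cosep} with $e$ gives
\begin{equation}\label{gamma}
(\gamma\otimes1)(1\otimes c)=m=(1\otimes\gamma)(c\otimes1).
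\end{equation}
For a comodule $M$ define $a_M=(\gamma\otimes1)(1\otimes\rho):L\otimes M\to M$, and write $xu=a_M(x\otimes u)$. We give $L\otimes N$ its cofree comodule structure.

\begin{lemma}\label{action}
The map $a_M$ is a comodule morphism, natural in $M$, and $a_M\rho=1$. Moreover $a_L=m$, and $(xy)u=x(yu)$ for $x,y\in L$, $u\in M$. For fixed $u$, the map $x\mapsto xu$ is a comodule morphism $L\to M$.
\end{lemma}
\begin{proof}
Naturality is clear, and $a_M\rho=(\gamma c\otimes1)\rho=(e\otimes 1)\rho=1$. By \eqref{gamma}, $a_{L\otimes N}=m\otimes1$. Naturality at $\rho$, followed by \eqref{gamma}, gives
$$\rho\,a_M=(m\otimes1)(1\otimes\rho)=(1\otimes a_M)(c\otimes1),$$
so $a_M$ is a comodule morphism. Naturality at $a_M$ is the associative law. The last map is the composite of $a_M$ with the comodule morphism $x\mapsto x\otimes u$.
\end{proof}

\begin{lemma}\label{reynolds}
The forgetful functor $Cmd(L)\to\Mod{B}$ is split. It is open and faithful if $L$ is open. The objects of $Cmd_r(L)$ are projective with respect to surjections of comodules.
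\end{lemma}
\begin{proof}
For a $B$-linear map $u:M\to N$ between comodules put $\pi(u)=a_N(1\otimes u)\rho_M$. This is a composite of comodule morphisms, and the equations of \ref{split} follow from \ref{action}. If $1\le cm$, then $e\otimes e\le(e\otimes e)cm=\gamma$. Therefore $e\otimes1\le a_N$, and $u\le\pi(u)$. For the last assertion, take a $B$-linear lifting and apply $\pi$.
\end{proof}

\begin{proposition}\label{generator}
There is $P\in Cmd_r(L)$ with a surjective comodule morphism $p:P\to L$. Every object of $Cmd_r(L)$ is a retract of a coproduct of copies of $P$. In particular $Cmd_r(L)$ is bounded.
\end{proposition}
\begin{proof}
For $u,v\in L$ let
$$\lambda_{uv}=\bigvee\{x\in L\mid xv\le u\}.$$
Then $x\le\lambda_{uv}$ if and only if $xv\le u$. We claim that
\begin{equation}\label{idem}
u=\bigvee\nolimits_v\lambda_{uv}\,v,\qquad \lambda_{uw}=\bigvee\nolimits_v\lambda_{uv}\lambda_{vw}.
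\end{equation}
In both cases $\ge$ is immediate. Since $mc=1$, every element of $L$ is a supremum of products, which gives the first equation. For the second, suppose $xy\le\lambda_{uw}$ and put $v=yw$. Then $xv\le u$, so $x\le\lambda_{uv}$, and $y\le\lambda_{vw}$.

Consider the comodule $L^L$ of row vectors $\xi=(\xi_u)_{u\in L}$, a coproduct of copies of $L$. By \ref{action} and \eqref{idem}, right multiplication by the matrix $\lambda$ is an idempotent comodule endomorphism of $L^L$. Let $P$ be its image. The rows $\lambda_u=(\lambda_{uv})_v$ belong to $P$, and $\xi=\bigvee_u\xi_u\lambda_u$ for $\xi\in P$. The comodule morphism $p(\xi)=\bigvee_u\xi_uu$ is surjective, because $p(\lambda_u)=u$.

We show that $P$ is a projective $B$-module. Let $g:N\to P$ be a surjection of $B$-modules. Then $1\otimes g$ is a surjection of comodules. Let $n_u\in L\otimes N$ be the largest preimage of $\rho(\lambda_u)$, and define $h:P\to L\otimes N$ by $h(\xi)=\bigvee_u\xi_un_u$. By naturality of $a$,
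$$(1\otimes g)h(\xi)=\bigvee\nolimits_u\xi_u\,\rho(\lambda_u)=\rho(\xi).$$
Thus $(e\otimes1)h$ is a $B$-linear section of $g$.

Finally, $a_M$ is surjective, so the maps $x\mapsto xu$ exhibit any comodule $M$ as a quotient of a coproduct of copies of $L$, hence of copies of $P$. If $M\in Cmd_r(L)$, this quotient splits by \ref{reynolds}.
\end{proof}

The coend $End^\vee(U)$ therefore exists. It has a canonical morphism of \cog s $\kappa:End^\vee(U)\to L$, given by $\kappa[x,\phi]=(1\otimes\phi)\rho(x)$.

\begin{proposition}\label{kappa}
$\kappa$ is an isomorphism.
\end{proposition}
\begin{proof}
For $Y\in Cmd_r(L)$, the assignment $\phi\mapsto(1\otimes\phi)\rho$ identifies $Y^\wedge$ with the set of comodule morphisms $f:Y\to L$. With this identification, $\kappa[x,f]=f(x)$. By \ref{reynolds} each such $f$ is of the form $pg$, and then $[x,f]=[g(x),p]$. So the linear map $h:P\to End^\vee(U)$, $h(x)=[x,p]$, is surjective, and $\kappa h=p$. It remains to prove that $h$ factors through $p$.

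Suppose $p(x)=p(x')$, and let $z=p(y)$ be any element of $L$. The comodule endomorphisms $g=p(-)\,x$ and $g'=p(-)\,x'$ of $P$ satisfy $pg=pg'$. Hence
$$h(zx)=[g(y),p]=[y,pg]=[y,pg']=[g'(y),p]=h(zx').$$
It follows that $h'(z\otimes p(x))=h(zx)$ is a well defined linear map on $L\otimes L$, with $h\,a_P=h'(1\otimes p)$. Then $h=h\,a_P\,\rho=h'(1\otimes p)\rho=h'c\,p$.
\end{proof}

Together with theorem \ref{recognition}, these results give:

\begin{theorem}\label{duality}
Let $B$ be any algebra. The constructions $(\A,F)\mapsto End^\vee(F)$ and $L\mapsto(Cmd_r(L),U)$ are mutually inverse, up to equivalence and isomorphism, between
\begin{enumerate}
\item bounded Cauchy complete $\SL$-categories with a split (resp. open and faithful) functor to $\Modr{B}$, and
\item coseparable (resp. open) \cog s over $B$. \qed
\end{enumerate}
\end{theorem}

\section{On cartesian $\SL$-categories}\label{sec:cart}

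For a cocommutative comonoid $X$ we write $\Delta^n:X\to X^{\otimes n}$ for the iterated comultiplication. Thus $\Delta^0$ is the counit, $\Delta^1=1$, and $\Delta^2=\Delta$.

\begin{definition}[cf. \cite{CW}, {\cite[\S 2]{Pi}}]\label{cart}
A tensor $\SL$-category is \emph{cartesian} if its objects carry cocommutative comonoid structures such that, for $n=0,2$ and hence for all $n$:

c1) each $\Delta^n_X$ has a right adjoint $\nabla^n_X$;

c2) $\Delta^n_Y\circ f\le f^{\otimes n}\circ\Delta^n_X$ for every $f:X\to Y$;

c3) the comonoid $I$ is trivial, and $X\otimes Y$ carries the product structure.
\end{definition}

Taking mates in c2) gives $f\circ\nabla^n_X\le\nabla^n_Y\circ f^{\otimes n}$. So the opposite category is also cartesian, with $\Delta$ and $\nabla$ interchanged.

\begin{lemma}\label{canonical}
1) In a cartesian category, $\Delta^0_X$ and $\nabla^0_X$ are the largest arrows $X\to I$ and $I\to X$, and
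$$\Delta=(1\otimes\nabla^0)\wedge(\nabla^0\otimes1),\qquad \nabla=(1\otimes\Delta^0)\wedge(\Delta^0\otimes1).$$
2) A tensor functor between cartesian categories preserves the $\Delta^n$.

\noindent 3) If $F:\A\to\mathcal B$ is an open and faithful tensor functor and $\mathcal B$ is cartesian, then $\A$ is cartesian.
\end{lemma}
\begin{proof}
1) It suffices to treat $\Delta^0$ and $\Delta$. The first assertion is c2) with $Y=I$. Next, $\Delta\le(1\otimes\nabla^0\Delta^0)\Delta=1\otimes\nabla^0$, and symmetrically $\Delta\le\nabla^0\otimes1$. If $h$ is below both arrows, then by c3), c2) and $\Delta^0\nabla^0\le1$,
$$h=(1\otimes\Delta^0\otimes\Delta^0\otimes1)\Delta_{X\otimes X}\,h\le\big((1\otimes\Delta^0)h\otimes(\Delta^0\otimes1)h\big)\Delta\le\Delta .$$
2) If $f\dashv g$, $f'\dashv g'$, $f\le f'$ and $g\le g'$, then $f=f'$ and $g=g'$. Using 1), apply this first to $F\Delta^0\dashv F\nabla^0$ and $\Delta^0\dashv\nabla^0$, and then to $F\Delta\dashv F\nabla$ and $\Delta\dashv\nabla$.

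\noindent 3) Define the four arrows in $\A$ as in 1). Since $F$ preserves infima, it sends them to the structure of $\mathcal B$. It reflects the equations and inequalities of \ref{cart}.
\end{proof}

\begin{lemma}\label{cartcompl}
If $\A$ is cartesian, so is $\A^c$. In particular, $\Modr{B}$ is cartesian when $B$ is a locale.
\end{lemma}
\begin{proof}
For $Y\in\A^c$, with a presentation $1_Y=\bigvee_ip_iq_i$ through objects of $\A$, put
$$\Delta^n_Y=\bigvee\nolimits_ip_i^{\otimes n}\Delta^nq_i,\qquad \nabla^n_Y=\bigvee\nolimits_ip_i\nabla^nq_i^{\otimes n}.$$
Let $f:Y\to Y'$, with $1_{Y'}=\bigvee_jp'_jq'_j$. Applying c2) to the arrows $q'_jfp_i$ of $\A$, we get
$$\Delta^n_{Y'}f=\bigvee\nolimits_{i,j}(p'_j)^{\otimes n}\Delta^n(q'_jfp_i)q_i\le\bigvee\nolimits_{i,j}(p'_jq'_jfp_i)^{\otimes n}\Delta^nq_i\le f^{\otimes n}\Delta^n_Y .$$
This is c2). For $f=1$ it shows that $\Delta^n_Y$ does not depend on the presentation, and c3) follows by taking product presentations.

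Each $\Delta^n_Y$ is invariant under permutations, and $\Delta^1_Y=1$. So the comonoid laws follow from $(\Delta^k_Y\otimes\Delta^l_Y)\Delta_Y=\Delta^{k+l}_Y$. By c2) for the $p_i$, the left side is at most $\bigvee_ip_i^{\otimes(k+l)}\Delta^{k+l}q_i=\Delta^{k+l}_Y$. By c2) for the $q_i$,
$$\Delta^{k+l}_Y\le\bigvee\nolimits_i(p_i^{\otimes k}\Delta^kq_i\otimes p_i^{\otimes l}\Delta^lq_i)\Delta_Y\le(\Delta^k_Y\otimes\Delta^l_Y)\Delta_Y .$$
In the same way we obtain c1):
$$\Delta^n_Y\nabla^n_Y\le\bigvee\nolimits_ip_i^{\otimes n}\Delta^n\nabla^nq_i^{\otimes n}\le1,\qquad 1_Y\le\bigvee\nolimits_ip_i\nabla^n\Delta^nq_i\le\nabla^n_Y\Delta^n_Y .$$
A locale $B$ is a cartesian category with one object and $\Delta^n=1$. Its Cauchy completion is $\Modr{B}$.
\end{proof}

\section{The construction of the fiber functor}\label{sec:fiber}

The aim of this section is the following theorem. We write $\top_{Y,Z}$ for the largest arrow $Y\to Z$.

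\begin{theorem}\label{existence}
Let $\A$ be a bounded rigid tensor $\SL$-category.
\begin{enumerate}
\item There are a commutative algebra $B$ and a split tensor functor $F:\A\to\Modr{B}$.
\item $F$ can be chosen open and faithful if and only if $1_Y\le\top_{I,Y}\circ\top_{Y,I}$ for all $Y$.
\item $F$ can be chosen open and faithful, with $B$ a locale, if and only if $\A$ is cartesian.
\end{enumerate}
\end{theorem}

The condition in 3 is necessary by \ref{canonical} and \ref{cartcompl}. For the one in 2, regard a dual basis of $FY$ as arrows $x_i:B\to FY$, $\phi_i:FY\to B$. Then
$$1_{FY}=\bigvee\nolimits_ix_i\phi_i\le\bigvee\nolimits_iF(\pi x_i\circ\pi\phi_i)\le F(\top_{I,Y}\circ\top_{Y,I}),$$
and $F$ reflects the order.

Both conditions pass to $\A^c$, by \eqref{pres} and \ref{cartcompl} respectively. So for the construction we may assume that $\A$ is Cauchy complete. Let $X$ be the coproduct of a set of generators. Every object is then a retract of a coproduct of copies of $X$. We suppress associativity and unit constraints.

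\begin{para}\label{blocks} {\bf The data.}
We shall use arrows $\tau_{k,l}:I\to(X^\wedge)^{\otimes k}\otimes X^{\otimes l}$, invariant under permutations of the first $k$ and of the last $l$ factors, with $\tau_{0,0}=1$ and $\tau_{1,1}=\eta$. Consider the inequalities
\begin{equation}\label{sub}
\tau_{k+k',\,l+l'}\le\tau_{k',l'}\otimes\tau_{k,l},
\end{equation}
where the factors on the right are reordered to match those on the left. We make one choice for each part of the theorem.

\emph{Choice 1.} All other $\tau_{k,l}$ are $0$. Then \eqref{sub} holds for $(k',l')=(1,1)$.

\emph{Choice 2.} $\tau_{1,0}=\top_{I,X^\wedge}$, $\tau_{0,1}=\top_{I,X}$, and all other $\tau_{k,l}$ are $0$. The only nontrivial case of \eqref{sub} is $\eta\le\top_{I,X^\wedge}\otimes\top_{I,X}$. This is the transpose of $1_X\le\top_{I,X}\circ\top_{X,I}$.

\emph{Choice 3.} $\tau_{k,l}=(\Delta^k_{X^\wedge}\otimes\Delta^l_X)\eta$ for $(k,l)\ne(0,0)$. Then \eqref{sub} always holds. It is an equality if either pair is $(0,0)$. Otherwise it follows from $\Delta_{X^\wedge\otimes X}\,\eta\le\eta\otimes\eta$, by composing with $\Delta^{k'}\otimes\Delta^{l'}\otimes\Delta^k\otimes\Delta^l$.

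Take letters $\mathsf a_n,\mathsf b_n$ for $n\in\mathbb N$. For a word $w$, let $X_w$ be the tensor product obtained by replacing each $\mathsf a_n$ with $X^\wedge$ and each $\mathsf b_n$ with $X$. If $\mathsf a_n$ and $\mathsf b_n$ occur $k_n$ and $l_n$ times in $w$, define $\tau_w:I\to X_w$ as $\bigotimes_n\tau_{k_n,l_n}$, with the factors placed in the order of the letters of $w$. This is well defined by invariance. Permuting the letters of $w$ composes $\tau_w$ with the corresponding symmetry. For all three choices,
\begin{equation}\label{fresh}
\bigvee\nolimits_n\tau_{\mathsf a_n\mathsf b_nw}=\eta\otimes\tau_w .
\end{equation}
Indeed, each term is at most $\eta\otimes\tau_w$ by \eqref{sub}, with equality when the index $n$ does not occur in $w$. For choices 2 and 3, \eqref{sub} also gives
\begin{equation}\label{subw}
\tau_{vw}\le\tau_v\otimes\tau_w .
\end{equation}
For choice 3, applying $\Delta$ to one of the factors of $\Delta^k$ gives $\Delta^{k+1}$, so by c3)
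\begin{equation}\label{double}
\tau_{vvw}=(\Delta_{X_v}\otimes1)\tau_{vw}.
\end{equation}
\end{para}

\begin{para} {\bf The functor.}
Let $F_0Y=\bigoplus_w\A(X_w,Y)$, and write $\la f\ra_w$ for the element given by $f:X_w\to Y$. We omit the subscript when $w$ is empty. Composition makes $F_0$ a functor $\A\to\SL$. It has a natural, associative, bilinear product with unit $\la1_I\ra$, and a natural linear map $\int$:
\begin{align*}
F_0Y\times F_0Z&\to F_0(Y\otimes Z), & \la f\ra_v\la g\ra_w&=\la f\otimes g\ra_{vw},\\
\textstyle\int:F_0Y&\to\A(I,Y), & \textstyle\int\la f\ra_w&=f\circ\tau_w .
\end{align*}
For $\alpha,\alpha'\in F_0Y$ write $\alpha\preceq\alpha'$ if $\int\alpha\gamma\le\int\alpha'\gamma$ for all $Z$ and all $\gamma\in F_0Z$. By naturality it suffices to test the elements $\gamma=\la1\ra_w$. The associated equivalence relation $\sim$ is a sup-lattice congruence. It is compatible with the maps $F_0f$ and with right multiplication. Let $\sigma$ be the symmetry. The behavior of $\tau_w$ under permutations gives $\int\beta\alpha\gamma=(\sigma\otimes1)\int\alpha\beta\gamma$, that is, $\beta\alpha\sim F_0\sigma(\alpha\beta)$. Hence $\sim$ is also compatible with left multiplication.

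Put $FY=F_0Y/\!\sim$, which is ordered by $\preceq$. The map $\int$ descends to $FY$, as we see by taking $\gamma=1$. Then $B=FI$ is a commutative algebra, $F$ takes values in $B$-modules, and the product induces natural maps
$$\mu_{Z,Y}:FZ\otimes_BFY\to F(Z\otimes Y),$$
which are associative, unital and symmetric.
\end{para}

\begin{lemma}
$F$ is a tensor functor $\A\to\Modr{B}$.
\end{lemma}
\begin{proof}
Let $\phi_n=\la1\ra_{\mathsf a_n}\in F(X^\wedge)$ and $x_n=\la1\ra_{\mathsf b_n}\in FX$. Equation \eqref{fresh} says that $\bigvee_n\phi_nx_n=\la\eta\ra$ in $F(X^\wedge\otimes X)$. For $\xi\in F(Z\otimes X)$ put
$$\nu(\xi)=\bigvee\nolimits_nF(1_Z\otimes\varepsilon)(\xi\phi_n)\otimes x_n\ \in\ FZ\otimes_BFX .$$
By a triangular equation, $\mu\nu(\xi)=F(1\otimes\varepsilon\otimes1)(\xi\la\eta\ra)=\xi$. The case $Z=I$ reads $x=\bigvee_nF\varepsilon(x\phi_n)\,x_n$ for $x\in FX$. Therefore
$$\nu\mu(z\otimes x)=z\otimes\bigvee\nolimits_nF\varepsilon(x\phi_n)\,x_n=z\otimes x .$$
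So $\mu_{Z,X}$ is invertible. The domain and codomain of $\mu_{Z,Y}$ preserve coproducts and retracts in $Y$, so every $\mu_{Z,Y}$ is invertible. Tensor functors preserve duals, hence $FY\in\Modr{B}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{existence}]
Define $\pi$ as the composite
$$Hom_B(FY,FZ)\cong F(Y^\wedge\otimes Z)\xrightarrow{\ \int\ }\A(I,Y^\wedge\otimes Z)\cong\A(Y,Z).$$
It is linear, and natural in $Y$ and $Z$. Under the two isomorphisms, the action of $F$ on arrows becomes $f\mapsto\la f\ra$. Since $\int\la f\ra=f$, the functor is split. This proves 1.

For choices 2 and 3 and $f:X_v\to Y$, inequality \eqref{subw} gives
$$\textstyle\int\la f\ra_v\la1\ra_w=(f\otimes1)\tau_{vw}\le f\tau_v\otimes\tau_w=\int\la f\tau_v\ra\la1\ra_w .$$
Thus $\alpha\le\la\int\alpha\ra$ for every $\alpha\in FY$. This means that $u\le F\pi(u)$, so $F$ is open and faithful. This proves 2.

For choice 3, consider a generator $\beta=\la f\ra_v$ of $B$, with $f:X_v\to I$. We have $\beta\le\la\int\beta\ra\le1$, since $1_I$ is the largest endomorphism of $I$. By c2), $f\le(f\otimes f)\Delta_{X_v}$. So \eqref{double} gives
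$$(f\otimes1)\tau_{vw}\le(f\otimes f\otimes1)\tau_{vvw}$$
for all $w$, that is, $\beta\le\beta^2$. By \ref{modules}, $B$ is a locale. This proves 3.
\end{proof}

\section{The main theorems}\label{sec:main}

Combining \ref{existence}, \ref{tensor} and \ref{duality}, we first obtain a statement with no hypothesis on the tensor structure beyond rigidity.

\begin{theorem}\label{general}
Every bounded, Cauchy complete, rigid tensor $\SL$-category is tensor equivalent to $Cmd_r(L)$ for some coseparable commutative Hopf algebroid $L$ in $\SL$. \qed
\end{theorem}

We now relate the notions of openness for functors, \cog s and groupoids.

\begin{proposition}\label{torsor}
Let $\A$ be bounded, rigid and cartesian, and let $B,C$ be locales. Let $F:\A\to\Modr{B}$ and $F':\A\to\Modr{C}$ be tensor functors. Then $T=Nat^\vee(F,F')$ is a locale. If $F$ is open and faithful, then $C\to T$ defines an open surjection.
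\end{proposition}
\begin{proof}
Regard $x\in FX$ as an arrow $B\to FX$. By \ref{canonical} and \ref{cartcompl}, axiom c2) gives $F\Delta^n(x)\le x^{\otimes n}$ and $\phi\le\phi^{\otimes n}\circ F'\Delta^n$. Hence, for $n=0,2$,
$$[x,\phi]\le[x,\phi^{\otimes n}\circ F'\Delta^n]=[F\Delta^n(x),\phi^{\otimes n}]\le[x,\phi]^n .$$
So $T$ is a locale, by \ref{modules}.

If $F$ is open and faithful, we have $\pi(x):I\to X$. Define $\exists[x,\phi]=\phi\circ F'\pi(x)$, an element of $Hom_C(C,C)=C$. By \ref{split} this is a well defined $C$-linear map $T\to C$, and $\exists[1,b]=b$ for $b\in C$. Also
$$[x,\phi]\le[F\pi(x)(1),\phi]=[1,\exists[x,\phi]].$$
Thus $\exists$ is a left adjoint and a retraction of $b\mapsto[1,b]$.
\end{proof}

\begin{proposition}\label{Gopen}
If $G$ is an open localic groupoid, then $L=\OO(G)$ is an open \cog\ over $B=\OO(G_0)$.
\end{proposition}
\begin{proof}
Let $G_n$ be the space of $n$ composable arrows. The composition $G_2\to G$ is isomorphic to a projection, which is a pull-back of the source or target map. So it is open, and it has a section. Therefore $c$ has an $L$-linear left adjoint $m$ with $mc=1$. In particular $m$ is a morphism of $B$-bimodules. The maps $m\otimes1$ and $1\otimes m$ are left adjoint to $c\otimes1$ and $1\otimes c$.

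The associativity square, formed by the two maps $G_3\to G_2$ and the composition, is a pull-back. Indeed, pairs $(f,g)$ and $(f',g')$ with $fg=f'g'$ come from the unique triple $(f',f'^{-1}f,g)$. The two Beck--Chevalley conditions for this square are the remaining equations of \ref{cosep}.
\end{proof}

\begin{theorem}[cf. {\cite[1.12]{De}}]\label{neutralized}
Let $B$ be a locale. The constructions $G\mapsto(Rep(G),U)$ and $(\A,F)\mapsto End^\vee(F)$ are mutually inverse, up to isomorphism and tensor equivalence, between
\begin{enumerate}
\item open localic groupoids $G$ with $\OO(G_0)=B$, and
\item bounded, Cauchy complete, rigid tensor $\SL$-categories with an open and faithful tensor functor to $\Modr{B}$.
\end{enumerate}
In particular, $\OO(G)\cong End^\vee(U)$ as Hopf algebroids for every open localic groupoid.
\end{theorem}
\begin{proof}
Given $G$, the pair $(Rep(G),U)$ is as in 2, by \ref{Gopen}, \ref{duality} and \ref{tensor}. The isomorphism of \cog s $\kappa$ is a morphism of algebras, because the coaction on a tensor product is the product of the coactions. So it is an isomorphism of groupoids.

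Given $(\A,F)$, the category $\A$ is cartesian by \ref{canonical} and \ref{cartcompl}. By \ref{tensor}, and by \ref{torsor} with $F'=F$, we have $End^\vee(F)=\OO(G)$ for an open localic groupoid $G$. The tensor functor $\widetilde F:\A\to Rep(G)$ is an equivalence by \ref{recognition}.
\end{proof}

From this and part 3 of theorem \ref{existence} we have:

\begin{theorem}[cf. {\cite[7.1]{De}}, {\cite[6.3]{CW}}]\label{intrinsic}
A tensor $\SL$-category is tensor equivalent to $Rep(G)$ for some open localic groupoid $G$ if and only if it is bounded, Cauchy complete, cartesian and rigid. \qed
\end{theorem}

It remains to treat morphisms. A localic groupoid $G$ represents a groupoid-valued functor on spaces. Let $[G]$ be the associated stack for the topology of open surjections (cf. \cite{Bu}). Two groupoids are \emph{Morita equivalent} if their stacks are equivalent.

\begin{theorem}\label{stacks}
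For open localic groupoids $G$ and $H$, the groupoid of morphisms $[H]\to[G]$ is equivalent to the groupoid of tensor functors $Rep(G)\to Rep(H)$. Thus $Rep$ is a duality between the stacks of open localic groupoids and the categories of theorem \ref{intrinsic}. In particular, $Rep(G)$ determines $G$ up to Morita equivalence.
\end{theorem}
\begin{proof}
For a locale $C$, let $\mathcal F(C)$ be the groupoid of tensor functors $Rep(G)\to\Modr{C}$. It varies with $C$ by extension of scalars.

Suppose that $C\to D$ defines an open surjection. It is then an open and faithful functor from the one-object category $C$ to $\Modr{D}$, with \cog\ $D\otimes_CD$. By \ref{recognition}, $\Modr{C}$ is tensor equivalent to the category of descent data in $\Modr{D}$. Hence $\mathcal F$ is a stack.

Send a point $\OO(G_0)\to C$ to the functor $C\otimes_{\OO(G_0)}U$. By \ref{tensor} and \ref{neutralized}, this defines a full and faithful morphism from the functor represented by $G$ to $\mathcal F$. Let $F'\in\mathcal F(C)$ and $T=Nat^\vee(U,F')$. By \ref{tensor}, $U$ and $F'$ become isomorphic over $T$, and by \ref{torsor}, $C\to T$ defines an open surjection. So the morphism is locally essentially surjective, and $\mathcal F\simeq[G]$.

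A morphism $[H]\to\mathcal F$ is an object of $\mathcal F(\OO(H_0))$, together with an isomorphism between its two extensions to $\OO(H)$ that satisfies the cocycle condition. By \ref{tensor}, this is a tensor functor $Rep(G)\to Rep(H)$. The same description applies to isomorphisms.
\end{proof}

We finish with two examples in the topos of sets.

\begin{para}\label{reals} {\bf The neutral case.}
Every localic group is open, so theorem \ref{neutralized} applies to all of them, and in particular to all locally compact groups. The group $\mathbb R$ is connected, so its discrete representations are trivial. On the other hand, the intervals $\lambda_{pq}=(p-q,\infty)$, for $p,q\in\mathbb Q$, satisfy $c(\lambda_{pr})=\bigvee_q\lambda_{pq}\otimes\lambda_{qr}$, and $e(\lambda_{pq})$ is the idempotent relation $p<q$. They are the coefficients of the action by translations on the completely distributive lattice $[-\infty,\infty]$.
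\end{para}

\begin{para}\label{counter} {\bf Reconstruction fails without openness.}
Let $G_0=\{0<1<2<3\}$, with the upper sets as open parts. Let $G\subset G_0\times G_0$ be the equivalence relation $i\equiv j \pmod 2$, with the subspace topology. We show that $\kappa:End^\vee(U)\to\OO(G)$ is not an isomorphism. Write $M_i$ for the fiber of a representation at $i$. The pair $(0,1)$ is not in $G$. So if $\kappa$ were an isomorphism, then by \ref{tensor} every natural transformation $M_0\to M_1$ would be zero. We construct an invertible one.

A dual basis of $M$ gives a matrix of coefficients $\kappa[x_a,\phi_b]$. This is a family of relations $\lambda(i,j)$ on the index set, monotone in $(i,j)\in G$, with $\lambda(i,j)\lambda(j,k)=\lambda(i,k)$. Here relations are composed from left to right. The fiber $M_i$ is the image of the idempotent $d_i=\lambda(i,i)$.

For $i\le j$ put $\theta_{ij}=d_id_j:M_i\to M_j$. If $d_i\le t\le d_k$, then $d_itd_k=d_id_k$. It follows that $\theta_{ij}\theta_{jk}=\theta_{ik}$, that $\theta_{02}=\lambda(0,2)$, and that $\theta_{13}=\lambda(1,3)$. The last two are invertible, hence so are $\theta_{12}$ and $\theta_{01}$.

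A morphism $M\to M'$ gives relations $f_i=d_if_id'_i$, monotone in $i$, with $f_0\lambda'(0,2)=\lambda(0,2)f_2$. For $i\le j$ we have $f_i\theta'_{ij}=d_if_id'_j\le d_if_jd'_j=\theta_{ij}f_j$. Therefore
$$f_0\theta'_{01}\theta'_{12}\le\theta_{01}f_1\theta'_{12}\le\theta_{02}f_2=f_0\theta'_{02}.$$
The two ends are equal. Cancelling $\theta'_{12}$ gives $f_0\theta'_{01}=\theta_{01}f_1$. So $\theta_{01}$ is independent of the dual basis and natural in $M$, and it is nonzero on the unit representation.
\end{para}

\end{document}
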